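\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\seq}{\Rightarrow}
\newcommand{\hh}{\,|\,}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\HJ}{\mathrm{HLJ}}
\newcommand{\Sys}{\mathit{Sys}}
\newcommand{\Hr}{\mathit{Hr}}
\newcommand{\com}{\mathit{com}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Hypersequents and Systems of Rules:\\
The Embeddings without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A non-classical logic often has analytic calculi in several
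formalisms, and the definitions seldom reveal whether one formalism
can do more than another. An embedding answers this question by
converting the calculi of the first into calculi of the second. If it
also preserves cut-free derivability, it carries analyticity along.

Hypersequents~\cite{Avr87,Avr91} and systems of rules~\cite{Neg16}
extend the sequent calculus in different directions. Hypersequent rules
are local and act on several sequents at once. The rules of a system
act on ordinary sequents, but one of them may license the use of the
others higher up in the derivation. Ciabattoni and Genco associated a
hypersequent rule with each two-level system of rules
(\emph{2-system}), and conversely. Their main result is that, over the
intuitionistic calculus $\LJ$, associated rules derive the same
sequents~\cite[Theorems~4.1 and~4.5]{CG18}.

Their proof translates a derivation rule by rule, and most of it is
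spent on two obstacles. $(i)$~The instances of 2-systems in a
derivation can be interleaved so that none can be translated first.
They are disentangled by a rewriting procedure, whose termination is
proved by a triple lexicographic induction. $(ii)$~The external
structural rules and the shared contexts of hypersequent calculi have
no counterpart in 2-systems. Hence external contractions and weakenings
are permuted into a normal form before the translation, and a further
procedure repairs the ``mixed systems'' that the translation produces.

We give a short proof of both theorems that uses no normal form,
permutation of rules or repair. It is constructive, preserves
cut-freeness, and introduces no sequent that is absent from the given
derivation.

Ad $(i)$: we build the hypersequent derivation from the root upwards.
Each step adds to the current hypersequent one more sequent of the
given derivation, so termination is immediate. A pruning argument shows
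that some step is always available.

Ad $(ii)$: once one active component has been selected in the
conclusion of each application of an added rule, a hypersequent
derivation collapses to a sequent derivation. A tree of bottom rules
lists all the selections.

\medskip

\noindent Section~\ref{sec:pre} defines the two formalisms and
Section~\ref{sec:rules} the correspondence between their rules. The two
theorems are proved, independently of each other, in
Sections~\ref{sec:sh} and~\ref{sec:hs}. Section~\ref{sec:app} collects
some consequences.

\medskip

\noindent The theorems, the translation of rules, and the idea of
joining partial derivations by bottom rules at the root are due to
Ciabattoni and Genco~\cite{CG16,CG18}. See~\cite{Pav18} for modal
logics and~\cite{Gen19} for computational applications. The two
arguments below adapt familiar ideas. The first is a finite,
constructive version of the passage to a maximal underivable
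hypersequent in semantic proofs of cut-admissibility,
e.g.~\cite{Lah13}. The second reads a rule with several conclusions as
a case distinction, as in multiple-conclusion logic~\cite{SS78,RSW17}.
Its closest relative for hypersequents is~\cite{CLR21}, where a
derivation is split into sequent derivations that are then recombined
by means of instances of disjunctive axioms. If sequents are regarded
as atoms, the two formalisms are related much as positive
hyperresolution~\cite{Rob65} is to model generation by case
splitting~\cite{MB88}. No result of these works is used in our proofs.

\section{Preliminaries}
\label{sec:pre}

A \emph{sequent} $\Gamma\seq\Pi$ consists of two finite multisets of
propositional formulae, the second with at most one element. A
\emph{hypersequent} $C_1\hh\dots\hh C_n$ is a finite multiset of
sequents, its \emph{components}.

\emph{Notation}. The letters $A,B,C,S$ stand for sequents and $G$ for a
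hypersequent. A finite set of sequents is identified with the
hypersequent that lists each of its elements once. Rules are schemata,
and their applications arise by giving values to the metavariables.

The rules of Gentzen's propositional calculus $\LJ$, which include cut,
will never be inspected. Its hypersequent version $\HJ$ has the same
axioms, the external weakening and contraction rules
\[
\infer[(EW)]{G\hh C}{G}
\qquad\qquad
\infer[(EC)]{G\hh C}{G\hh C\hh C}
\]
and, for each rule of $\LJ$ as on the left, the rule on the right:
\[
\infer{C}{A^1 & \dots & A^m}
\qquad\qquad
\infer{G\hh C}{G\hh A^1 & \dots & G\hh A^m}
\]
As in~\cite{CG18}, the \emph{hypersequent rules} that may be added to
$\HJ$ have the form
\[
\infer{G\hh C_1\hh\dots\hh C_k}{G\hh A^1 & \dots & G\hh A^m}
\]
with $m\geq 0$ and $k\geq 1$. The \emph{context} $G$ is arbitrary and
may be empty. The other components are called \emph{active}. We write
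$\HJ+\bH$ for the extension of $\HJ$ by a set $\bH$ of such rules.

\begin{definition}
\label{def:sys}
A \emph{2-system} consists of $k\geq1$ \emph{top rules}
$(r_1),\dots,(r_k)$ and a \emph{bottom rule} $(r_B)$ with $k$
premisses,
\begin{equation}
\label{eq:sys}
\vcenter{\infer[(r_i)]{C_i}{A_i^1 & \dots & A_i^{m_i}}}
\qquad\qquad
\vcenter{\infer[(r_B)]{\Gamma\seq\Pi}
  {\Gamma\seq\Pi & \dots & \Gamma\seq\Pi}}
\end{equation}
where $m_i\geq0$. Some metavariables of the top rules are declared
\emph{shared}. These include all that occur in more than one top rule.

Let $\bS$ be a set of 2-systems. A derivation in $\LJ+\bS$ is a finite
tree built from the axioms and rules of $\LJ$ and the top and bottom
rules of $\bS$, subject to the following conditions. Each application
of a bottom rule fixes values for the shared metavariables of its
system. Each application of a top rule $(r_i)$ \emph{belongs} to an
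application $b$ of the bottom rule of its system: it occurs in the
subderivation of the $i$th premiss of $b$, and it uses the values fixed
by $b$.
\end{definition}

\begin{remark}
\label{rem:idle}
In~\cite[Definition~2.1]{CG18} all sequents of $(r_i)$ have the shape
$\Sigma,\Gamma_i\seq\Pi_i$, where the multisets $\Sigma$ are shared and
$\Gamma_i,\Pi_i$ may change from one application to the next. We do not
need this shape. As there, any number of applications of $(r_i)$ may
belong to $b$. If none does, $b$ can be removed by keeping only the
subderivation of its $i$th premiss, so it makes no difference whether
this case is allowed.
\end{remark}

\section{Translating the rules}
\label{sec:rules}

We recall the translations of~\cite[Section~3]{CG18}.

\subsubsection*{The hypersequent rule of a 2-system}

If $\Sys$ is the 2-system~\eqref{eq:sys}, then $\Hr_{\Sys}$ is the rule
\begin{equation}
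\label{eq:hr}
\vcenter{\infer{G\hh C_1\hh\dots\hh C_k}
  {G\hh A_i^j\quad(1\leq i\leq k,\ 1\leq j\leq m_i)}}
\end{equation}
We call the inference of $C_i$ from $A_i^1,\dots,A_i^{m_i}$ the $i$th
\emph{block} of this rule, and we use the same word for applications of
the rule.

\begin{remark}
\label{rem:merge}
Take one application of each of $(r_1),\dots,(r_k)$, all belonging to
the same application of $(r_B)$. They agree on every metavariable that
occurs in two of the top rules. Hence, for any context $G$, they are
the blocks of a single application of $\Hr_{\Sys}$.
\end{remark}

\subsubsection*{The 2-system of a hypersequent rule}

Given a hypersequent rule $\Hr$, partition its premisses into possibly
empty groups, one for each active component of the conclusion. The rule
then has the form~\eqref{eq:hr}, and $\Sys_{\Hr}$ is the 2-system whose
top rules are its blocks. Our results hold for every partition and for
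every choice of shared metavariables permitted by
Definition~\ref{def:sys}.

\begin{example}
Avron's communication rule for G\"odel logic~\cite{Avr91}, in the
version
\[
\infer[(\com)]
 {G\hh\Psi,\Gamma_1\seq\Pi_1\hh\Phi,\Gamma_2\seq\Pi_2}
 {G\hh\Phi,\Gamma_1\seq\Pi_1 & G\hh\Psi,\Gamma_2\seq\Pi_2}
\]
yields a 2-system with shared metavariables $\Phi,\Psi$, a binary
bottom rule $(\com_B)$, and the top rules
\[
\infer[(\com_1)]{\Psi,\Gamma_1\seq\Pi_1}{\Phi,\Gamma_1\seq\Pi_1}
\qquad\qquad
\infer[(\com_2)]{\Phi,\Gamma_2\seq\Pi_2}{\Psi,\Gamma_2\seq\Pi_2}
\]
\end{example}

\section{Translating the derivations}

\subsection{From 2-systems to hypersequents}
\label{sec:sh}

Let $\bS$ be a set of 2-systems and $\bH$ a set of hypersequent rules
that contains $\Hr_{\Sys}$ for every $\Sys\in\bS$.

\subsubsection*{The algorithm}

The input is a derivation $\D$ of a sequent $S$ in $\LJ+\bS$. Let $U$
be the finite set of sequents that occur in $\D$. We derive in
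$\HJ+\bH$ \emph{every} set $G$ with $S\in G\subseteq U$. The output is
the derivation obtained for $G=\{S\}$.

Call a rule application in $\D$ \emph{critical} for $G$ if its
conclusion is in $G$ and none of its premisses is. Axioms count here as
rules of $\LJ$ without premisses. To derive $G$, perform either of the
following steps.

\begin{enumerate}
\item Take a critical application of a rule of $\LJ$, with premisses
$A^1,\dots,A^m$ and conclusion $C\in G$. If it is an axiom, obtain $G$
from $C$ by $(EW)$. Otherwise use
\[
\infer[(EC)]{G}{\infer{G\hh C}{G\hh A^1 & \dots & G\hh A^m}}
\]

\item Take one critical application of each top rule
$(r_1),\dots,(r_k)$ of some $\Sys\in\bS$, all belonging to the same
application of the bottom rule. Their conclusions $C_1,\dots,C_k$ are
in $G$. By Remark~\ref{rem:merge} we can use
\[
\infer=[(EC)]{G}{\infer[(\Hr_{\Sys})]{G\hh C_1\hh\dots\hh C_k}
  {G\hh A_i^j\quad(1\leq i\leq k,\ 1\leq j\leq m_i)}}
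\]
\end{enumerate}
Then derive each premiss $G\hh A$ recursively.

\begin{theorem}
\label{thm:sh}
Suppose that $\Hr_{\Sys}\in\bH$ for every $\Sys\in\bS$. Then every
derivation $\D$ of a sequent $S$ in $\LJ+\bS$ can be transformed into a
derivation $\D'$ of $S$ in $\HJ+\bH$. Every component occurring in
$\D'$ is a sequent of $\D$, and $\D'$ is cut-free if $\D$ is.
\end{theorem}

\begin{proof}
A premiss $A$ of a critical application lies in $U\setminus G$. So each
recursive call is made on a strictly larger subset of $U$, and the
recursion terminates. It remains to show that step~1 is available
whenever step~2 is not.

Suppose that step~2 is not available for $G$. Then for each application
$b$ of a bottom rule in $\D$ we can choose an index $i$ such that no
critical application of $(r_i)$ belongs to $b$. Prune $\D$ by erasing,
for each $b$, all premisses other than the chosen one, together with
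their subderivations. No critical application of a top rule survives:
if a surviving application of $(r_i)$ belongs to $b$, then it lies
above the $i$th premiss of $b$, so $i$ is the index chosen for $b$.

The root $S$ survives and is in $G$. Hence the pruned tree has an
uppermost node whose sequent is in $G$. This node is not the conclusion
of a bottom rule, since the surviving premiss would carry the same
sequent. The application that concludes it has therefore kept all its
premisses, and none of them is in $G$. So this application is critical.
As it survives, it is not an application of a top rule. Thus it is an
application of a rule of $\LJ$, and step~1 is available.

Finally, both steps use only components from $U$, and a cut is produced
only by step~1 from a cut of $\D$.
\end{proof}

\begin{example}
In the following schematic derivation $A_0,B_0,C_0$ are axioms,
different names denote different sequents, and the top rules $a_i$ and
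$b_i$ belong to the bottom rules $a$ and $b$, respectively.
\[
\infer[b]{S}{
  \infer[a]{S}{
    \infer[b_1]{S}{\infer[a_1]{A_1}{A_0}} &
    \infer[a_2]{S}{\infer[b_1]{B_1}{B_0}}} &
  \infer[b_2]{S}{C_0}}
\]
Since $b_1$ occurs both below $a_1$ and above $a_2$, the two systems
are entangled in the sense of~\cite{CG18}. The algorithm takes no
notice of this. For $G=\{S\}$ it uses the left $b_1$ and $b_2$, for
$G=\{S,A_1\}$ it uses $a_1$ and $a_2$, and for $G=\{S,A_1,B_1\}$ it
uses the right $b_1$ and $b_2$. With $(EC)$ left implicit, the result
is
\[
\infer[(\Hr_b)]{S}{
  \infer[(\Hr_a)]{S\hh A_1}{
    S\hh A_1\hh A_0 &
    \infer[(\Hr_b)]{S\hh A_1\hh B_1}{
      S\hh A_1\hh B_1\hh B_0 & S\hh A_1\hh B_1\hh C_0}} &
  S\hh C_0}
\]
where each leaf follows from an axiom by $(EW)$.
\end{example}

\subsection{From hypersequents to 2-systems}
\label{sec:hs}

Now let $\bH$ be a set of hypersequent rules and $\bS$ a set of
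2-systems that contains $\Sys_{\Hr}$ for every $\Hr\in\bH$.

\subsubsection*{The algorithm}

The input is a derivation $\D$ of a sequent $S$ in $\HJ+\bH$. List the
applications of rules of $\bH$ in $\D$ as $h_1,\dots,h_n$, in any
order, and let $k_j$ be the number of blocks of $h_j$. For each way of
selecting one block of every $h_j$ we extract from $\D$ a sequent
derivation of $S$ (Lemma~\ref{lem:sel}). The output consists of these
derivations, joined by bottom rules (Theorem~\ref{thm:hs}).

\begin{definition}
A \emph{selection} is a sequence $\sigma=(i_1,\dots,i_n)$ with
$1\leq i_j\leq k_j$. A \emph{$\sigma$-derivation} is a derivation in
$\LJ$ that may also use, for each $j$, the $i_j$th block of the
application $h_j$.
\end{definition}

\begin{lemma}
\label{lem:sel}
For every selection $\sigma$ and every hypersequent in $\D$ we can
construct a $\sigma$-derivation of one of its components.
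\end{lemma}

\begin{proof}
By induction on the subderivation of the hypersequent. An axiom is its
own $\sigma$-derivation. For $(EW)$ and $(EC)$, every component of the
premiss is a component of the conclusion.

Any other application has premisses of the form $G\hh A$ with a common
context $G$. If for some premiss the induction hypothesis gives a
$\sigma$-derivation of a component of $G$, keep this derivation.
Otherwise it gives a $\sigma$-derivation of the active component of
every premiss. Then apply the underlying rule of $\LJ$ or, if the
application is $h_j$, its $i_j$th block. The result is a
$\sigma$-derivation of an active component of the conclusion.
\end{proof}

\begin{theorem}
\label{thm:hs}
Suppose that $\Sys_{\Hr}\in\bS$ for every $\Hr\in\bH$. Then every
derivation $\D$ of a sequent $S$ in $\HJ+\bH$ can be transformed into a
derivation $\D'$ of $S$ in $\LJ+\bS$. Every sequent of $\D'$ occurs as
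a component in $\D$, and $\D'$ is cut-free if $\D$ is.
\end{theorem}

\begin{proof}
The only component of the root of $\D$ is $S$. So Lemma~\ref{lem:sel}
gives a $\sigma$-derivation $\D_\sigma$ of $S$ for every selection
$\sigma$.

Form the tree of all initial segments of selections, and label every
node by $S$. For $1\leq j\leq n$, infer each node $(i_1,\dots,i_{j-1})$
from its $k_j$ children by the bottom rule of $\Sys_{\Hr}$, where $\Hr$
is the rule applied in $h_j$. Let this bottom rule fix for the shared
metavariables the values that they have in $h_j$. Place $\D_\sigma$ on
each leaf $\sigma$, and call the result $\D'$.

An application of a top rule in $\D_{(i_1,\dots,i_n)}$ is the $i_j$th
block of some $h_j$. Let it belong to the bottom rule that concludes
the node $(i_1,\dots,i_{j-1})$. It lies above the $i_j$th premiss of
that rule and uses the values fixed there, as
Definition~\ref{def:sys} requires. Hence $\D'$ is a derivation of $S$
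in $\LJ+\bS$.

Finally, the bottom rules mention only $S$, and every other inference
of $\D'$ comes from an inference of $\D$ by deleting the context or by
taking a block. This gives the last two claims.
\end{proof}

\begin{example}
Let $\alpha$ be
$(\varphi\wedge\psi\to\theta)\vee(\theta\to\psi\wedge\varphi)$. The
following derivation, from~\cite[Examples~4.3 and~4.4]{CG18}, is used
there to illustrate mixed systems. Double lines abbreviate one-premiss
rules of the base calculus, and the weakenings at the leaves are
omitted.
\[
\infer={\seq\alpha}{
 \infer[(\wedge r)]
  {\varphi,\psi\seq\theta\hh\theta\seq\psi\wedge\varphi}{
  \infer[(\com)']{\varphi,\psi\seq\theta\hh\theta\seq\psi}
    {\varphi,\theta\seq\theta & \psi\seq\psi} &
  \infer[(\com)'']{\varphi,\psi\seq\theta\hh\theta\seq\varphi}
    {\theta,\psi\seq\theta & \varphi\seq\varphi}}}
\]
Put $h_1=(\com)'$ and $h_2=(\com)''$. For the selections $(1,1)$ and
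$(1,2)$ we may take the same derivation, which uses only the first
block of $h_1$. The bottom rule joining these two can then be removed
(Remark~\ref{rem:idle}). Together with the derivations for $(2,1)$ and
$(2,2)$ we obtain
{\small
\[
\infer[(\com_B)']{\seq\alpha}{
 \infer={\seq\alpha}{
   \infer[(\com_1)']{\varphi,\psi\seq\theta}{\varphi,\theta\seq\theta}}
 &
 \infer[(\com_B)'']{\seq\alpha}{
  \infer={\seq\alpha}{
   \infer[(\com_1)'']{\varphi,\psi\seq\theta}{\theta,\psi\seq\theta}}
  &
  \infer={\seq\alpha}{
   \infer{\theta\seq\psi\wedge\varphi}{
    \infer[(\com_2)']{\theta\seq\psi}{\psi\seq\psi} &
    \infer[(\com_2)'']{\theta\seq\varphi}{\varphi\seq\varphi}}}}}
\]}
\end{example}

\section{Consequences of the Embeddings}
\label{sec:app}

\subsection{For 2-systems}

In~\cite{CG18} analytic 2-systems are obtained by translating the
analytic hypersequent rules of~\cite{CGT08}. This requires a comparison
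of the cut-free calculi, which our proofs provide.

\begin{corollary}
\label{cor}
Let $\bS$ be a set of 2-systems and $\bH=\{\Hr_{\Sys}:\Sys\in\bS\}$.
\begin{enumerate}
\item A sequent has a derivation in $\LJ+\bS$ if and only if it has one
in $\HJ+\bH$. The same holds for cut-free derivations, and for
derivations containing only subformulae of the end-sequent.
\item Every derivation in $\LJ+\bS$ can be transformed into a
derivation of the same sequent in which only bottom rules occur below a
bottom rule. The transformation introduces no new sequents and
preserves cut-freeness.
\end{enumerate}
\end{corollary}

\begin{proof}
Each $\Sys\in\bS$ is a translation of $\Hr_{\Sys}$ in the sense of
Section~\ref{sec:rules}. So Theorems~\ref{thm:sh} and~\ref{thm:hs} both
apply, which proves the first claim. For the second, apply them one
after the other: the derivation built in Theorem~\ref{thm:hs} has the
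required shape.
\end{proof}

\subsection{For other base calculi}

We have used nothing about $\LJ$ except the way in which $\HJ$ is
formed from it. In particular we have not used internal weakening or
contraction, on which the normal form of~\cite[Lemma~4.2]{CG18} relies.
Theorems~\ref{thm:sh} and~\ref{thm:hs} and Corollary~\ref{cor}
therefore hold, with the same proofs, for every sequent calculus given
by axioms and local rules with finitely many premisses, provided that
its hypersequent version is formed as in Section~\ref{sec:pre}. This
includes propositional substructural, multiple-conclusion and modal
calculi.

\medskip

\noindent\textbf{Final Remark.} We make no claim of efficiency. The
tree of bottom rules in Theorem~\ref{thm:hs} has $k_1\cdots k_n$
leaves, and the recursion in Theorem~\ref{thm:sh} ranges over subsets
of $U$. Also, the proof of Theorem~\ref{thm:sh} applies rules in an
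arbitrary context $G$. It therefore does not cover rules with an
eigenvariable condition on the context, which also lie outside the
propositional setting of~\cite{CG18}.

\begin{thebibliography}{99}

\bibitem{Avr87}
A.~Avron.
A constructive analysis of RM.
\emph{Journal of Symbolic Logic} 52:939--951, 1987.

\bibitem{Avr91}
A.~Avron.
Hypersequents, logical consequence and intermediate logics for
concurrency.
\emph{Annals of Mathematics and Artificial Intelligence} 4:225--248,
1991.

\bibitem{CGT08}
A.~Ciabattoni, N.~Galatos and K.~Terui.
From axioms to analytic rules in nonclassical logics.
In \emph{LICS 2008}, pages 229--240.

\bibitem{CG16}
A.~Ciabattoni and F.~A. Genco.
Embedding formalisms: hypersequents and two-level systems of rules.
In \emph{Advances in Modal Logic}, volume~11, 2016.

\bibitem{CG18}
A.~Ciabattoni and F.~A. Genco.
Hypersequents and systems of rules: embeddings and applications.
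\emph{ACM Transactions on Computational Logic} 19(2), 2018.
Numbering as in arXiv:1805.04852.

\bibitem{CLR21}
A.~Ciabattoni, T.~Lang and R.~Ramanayake.
Bounded-analytic sequent calculi and embeddings for hypersequent
logics.
\emph{Journal of Symbolic Logic} 86(2), 2021.

\bibitem{Gen19}
F.~A. Genco.
\emph{Intermediate Logics and Concurrent $\lambda$-Calculi: A
Proof-Theoretical Approach}.
PhD thesis, TU Wien, 2019.

\bibitem{Lah13}
O.~Lahav.
From frame properties to hypersequent rules in modal logics.
In \emph{LICS 2013}, pages 408--417.

\bibitem{MB88}
R.~Manthey and F.~Bry.
SATCHMO: a theorem prover implemented in Prolog.
In \emph{CADE-9}, LNCS 310, pages 415--434, 1988.

\bibitem{Neg16}
S.~Negri.
Proof analysis beyond geometric theories: from rule systems to systems
of rules.
\emph{Journal of Logic and Computation} 26(2):513--537, 2016.

\bibitem{Pav18}
S.~Pavlovi\'c.
\emph{Proof Theory for Modal Logics: Embedding between Hypersequent
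Calculi and Systems of Rules}.
Diploma thesis, TU Wien, 2018.

\bibitem{RSW17}
D.~Rinaldi, P.~Schuster and D.~Wessel.
Eliminating disjunctions by disjunction elimination.
\emph{Bulletin of Symbolic Logic} 23(2), 2017.

\bibitem{Rob65}
J.~A. Robinson.
Automatic deduction with hyper-resolution.
\emph{International Journal of Computer Mathematics} 1:227--234, 1965.

\bibitem{SS78}
D.~J. Shoesmith and T.~J. Smiley.
\emph{Multiple-Conclusion Logic}.
Cambridge University Press, 1978.

\end{thebibliography}

\end{document}
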